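# A short proof that there is no bound on Borel classes in the Luzin–Novikov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holický and Zelený proved that for every countable ordinal $\alpha\ge1$ there is a closed subset of $2^\omega\times\omega^\omega$ with two-point sections which is not a countable union of $\boldsymbol\Sigma^0_\alpha$ graphs. Their proof is a long recursion-theoretic construction. We give a short classical proof, using a universal set, the Baire category theorem and one explicit homomorphism of abelian groups. The same proof gives their companion theorem on compact sections. A small refinement shows that the example can be taken to be the union of two $\boldsymbol\Delta^0_{\alpha+1}$ graphs.

## 1. Introduction

### Known results

For $B\subseteq X\times Y$ and $x\in X$, write $B_x=\{y:(x,y)\in B\}$. Let $X$ and $Y$ be Polish. By the Luzin–Novikov theorem, a Borel set $B$ with countable sections is a countable union of Borel sets whose sections have at most one point. By Saint Raymond's theorem, a Borel set with $\sigma$-compact sections is a countable union of Borel sets with compact sections. Holický and Zelený showed that in neither theorem can the Borel class of the pieces be bounded, even when $B$ is closed.

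**Theorem A** ([HZ, Theorem 1.1]). *Let $1\le\alpha<\omega_1$. There is a closed set $F\subseteq2^\omega\times\omega^\omega$, all of whose sections have exactly two points, which is not a countable union of $\boldsymbol\Sigma^0_\alpha$ sets whose sections have at most one point.*

**Theorem B** ([HZ, Theorem 1.3]). *Let $1\le\alpha<\omega_1$. There is a closed set $F\subseteq2^\omega\times\omega^\omega$, all of whose sections are countable and discrete, which is not a countable union of $\boldsymbol\Sigma^0_\alpha$ sets with compact sections.*

The only earlier proof I know of is the one in the 77-page memoir [HZ]. It adapts an unpublished method of Harrington, with ideas from manuscripts of Gerdes and Hjorth. It uses transfinite Turing jumps, repeated applications of the recursion theorem, and a transfinite tower of trees. As reported in [HZ], Harrington had pointed out that his method gives a closed set with two-point sections containing no $\boldsymbol\Sigma^0_\alpha$ graph of a total function.

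There are related results on colourings. Using topologies due to Mátrai, Lecomte and Zelený [LZ] constructed partial injections with disjoint domain and range whose graphs are differences of two closed sets and have no $\boldsymbol\Delta^0_\alpha$-measurable countable colouring. Forcing methods for such lower bounds are developed in [GLTZ]. Theorem A requires in addition that the pairs to be separated are exactly the fibres of a continuous map.

### What is new

The main contribution is the proof. It uses no effective descriptive set theory and no transfinite construction, and $\alpha$ enters only through the choice of a universal set. It yields the following stronger statement.

**Theorem.** *Let $1\le\alpha<\omega_1$ and $2\le m\le\omega$. There is a closed set $F\subseteq2^\omega\times\omega^\omega$ with the following properties.*

- **(a)** *For every $u\in2^\omega$, the section $F_u$ is discrete and has exactly $m$ points.*
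- **(b)** *If $F$ is covered by $\boldsymbol\Sigma^0_\alpha$ sets $B_n\subseteq2^\omega\times\omega^\omega$, $n\in\omega$, then $F_u\subseteq(B_n)_u$ for some $n$ and $u$.*
- **(c)** *$F$ is the disjoint union of $m$ graphs of functions $2^\omega\to\omega^\omega$, and each of these graphs is a $\boldsymbol\Delta^0_{\alpha+1}$ set.*

Parts (a) and (b) with $m=2$ give Theorem A. With $m=\omega$ they give Theorem B, since an infinite discrete set is not compact. These two parts are proved in Section 3.

Part (c) shows that (b) fails for the same set at the next level, so the example is sharp for every $\alpha$. It is proved in Section 4 and is not needed for Theorems A and B.

### The idea

Suppose that a product $G$ of countable groups is covered by countably many Borel sets. Then one of them is comeager in a basic open set, determined by the first $k$ coordinates, say. If $e\in G$ vanishes on these coordinates, that Borel set contains a pair $g,\,g+e$.

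We let $x\in2^\omega$ code a cover, and read off a suitable $k=k(x)$ in a Borel way. We then write down a homomorphism $L_x$ whose kernel is generated by such an element $e=e_x$. The point is that $L_x$ depends *continuously* on $x$, however complicated the Borel function $k$ is. The fibres of $(x,g)\mapsto(x,L_xg)$ become the sections of $F$.

Two ingredients have precedents. The kernel computation is a form of the known fact that an inverse limit of groups generated by the levels of a tree detects the branches of the tree; see, for example, [DKKKG, Section 2]. Baire category is combined with homeomorphisms close to the identity in [LZ]. No result from these papers, or from [HZ], is used below.

## 2. Tools

We use the Baire category theorem, mainly in this form: if a nonempty Polish space is covered by countably many Borel sets, then one of them is comeager in some nonempty open set. We also use the following textbook facts, in which $X$ and $Y$ are Polish spaces.

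- **(F1)** There is a $\boldsymbol\Sigma^0_\alpha$ set $U\subseteq2^\omega\times Y$ such that every $\boldsymbol\Sigma^0_\alpha$ subset of $Y$ equals $U_x$ for some $x$ [K, 22.3].
- **(F2)** If $A\subseteq X\times Y$ is Borel and $V\subseteq Y$ is open, then $\{x:A_x\text{ is comeager in }V\}$ is Borel [K, 16.1].
- **(F3)** Every Borel subset of $X$ is the image of a closed subset of $\omega^\omega$ under a continuous injection [K, 13.7].
- **(F4)** A continuous map $Y\to X$ with countable fibres has Borel image [K, 18.10].
- **(F5)** Every zero-dimensional Polish space is homeomorphic to a closed subset of $\omega^\omega$ [K, 7.8].

For a finite sequence $s$, we write $|s|$ for its length and $s^\frown i$ for its extension by $i$. We write $\langle j\rangle$ for the one-term sequence with entry $j$, and $y|n$ for the initial segment of $y$ of length $n$.

## 3. Proof of (a) and (b)

Let $R=\mathbb Z/m\mathbb Z$ if $m$ is finite and $R=\mathbb Z$ if $m=\omega$, with the discrete topology. For Theorem A, $R=\mathbb Z/2\mathbb Z$.

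Let $S$ be the set of nonempty finite sequences of natural numbers. Define the *height* of $s\in S$ by
$$h(s)=s(0)+|s|.$$
Thus $h(s^\frown i)=h(s)+1$ for every $i$.

Let $G$ be the additive group of all functions $g\colon S\to R$ which are nonzero at only finitely many sequences of each height. Then
$$G=\prod_{j\ge1}G_j,$$
where $G_j$ is the countable group of finitely supported functions from $\{s:h(s)=j\}$ to $R$. Give each $G_j$ the discrete topology and $G$ the product topology. This makes $G$ a zero-dimensional Polish group. The group $R^S$ of all functions $S\to R$ carries its usual product topology.

For $j\in\omega$, a *$j$-cylinder* is a set of the form
$$\{g\in G:\ g(s)=g_0(s)\text{ whenever }h(s)\le j\},\qquad g_0\in G.$$
The cylinders form a countable base of $G$.

### Step 1. A diagonal function

**Lemma 1.** *There is a Borel function $k\colon2^\omega\to\omega$ with the following property. Whenever $2^\omega\times G$ is the union of $\boldsymbol\Sigma^0_\alpha$ sets $A_n$, $n\in\omega$, there are $x$ and $n$ such that $(A_n)_x$ is comeager in some $k(x)$-cylinder.*

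*Proof.* Take $U\subseteq2^\omega\times(\omega\times2^\omega\times G)$ as in (F1), and define the $\boldsymbol\Sigma^0_\alpha$ sets
$$D_n=\{(x,g):(x,n,x,g)\in U\}.$$
Let $k(x)$ be the least $j$ such that some $(D_n)_x$ is comeager in some $j$-cylinder. If there is no such $j$, let $k(x)=0$. There are only countably many cylinders, so $k$ is Borel by (F2).

Given the sets $A_n$, choose $x$ with $U_x=\bigcup_n\{n\}\times A_n$. Then $(D_n)_x=(A_n)_x$ for every $n$. These Borel sets cover $G$, so one of them is comeager in a cylinder. By the definition of $k(x)$, one of them is comeager in a $k(x)$-cylinder. ∎

### Step 2. A continuous family of homomorphisms

**Lemma 2.** *Let $k\colon2^\omega\to\omega$ be Borel. There are homomorphisms $L_x\colon G\to R^S$ and elements $e_x\in G$, for $x\in2^\omega$, such that:*

- **(i)** *the map $(x,g)\mapsto L_xg$ is continuous;*
- **(ii)** *$e_x(s)=0$ whenever $h(s)\le k(x)$, and $e_x(\langle k(x)\rangle)=1$;*
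- **(iii)** *the kernel of $L_x$ is $Re_x=\{re_x:r\in R\}$.*

*Proof.* By (F3), for each $j$ there are a closed set $C_j\subseteq\omega^\omega$ and a continuous bijection $f_j\colon C_j\to k^{-1}(j)$. Define $w\colon2^\omega\to\omega^\omega$ by
$$w(x)=\langle j\rangle^\frown f_j^{-1}(x),\qquad\text{where } j=k(x).$$
The graph of $w$ is $\{(x,\langle j\rangle^\frown z):j\in\omega,\ z\in C_j,\ f_j(z)=x\}$, which is closed in $2^\omega\times\omega^\omega$. Put
$$T_x=\{w(x')|n:\ n\ge1,\ x'\in2^\omega,\ x'|n=x|n\}\subseteq S.$$
Whether $s\in T_x$ depends only on $s$ and the first $|s|$ digits of $x$. All nonempty initial segments of $w(x)$ lie in $T_x$. Conversely,
$$\text{if } y\in\omega^\omega \text{ and } y|n\in T_x\text{ for all large }n,\text{ then }y=w(x),\tag{1}$$
because $(x,y)$ then lies in the closure of the graph of $w$.

Let $e_x$ be the indicator function of $\{w(x)|n:n\ge1\}$. Since $w(x)$ begins with $k(x)$, the sequence $w(x)|n$ has height $k(x)+n$. Hence $e_x\in G$ and (ii) holds.

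Define
$$
(L_xg)(s)=
\begin{cases}
g(s)-\sum_{i\in\omega}g(s^\frown i)&\text{if }s\in T_x,\\[2pt]
g(s)&\text{if }s\notin T_x.
\end{cases}
$$
The sum has only finitely many nonzero terms, because all the sequences $s^\frown i$ have the same height. Clearly $L_x$ is a homomorphism. For fixed $s$, the value $(L_xg)(s)$ depends only on the first $|s|$ digits of $x$ and on the components of $g$ in $G_{h(s)}$ and $G_{h(s)+1}$. This proves (i).

If $s$ is an initial segment of $w(x)$, then $s\in T_x$ and exactly one $s^\frown i$ is an initial segment of $w(x)$. If $s$ is not, then no $s^\frown i$ is. Hence $L_x(re_x)=0$ for all $r\in R$.

Conversely, suppose $L_xg=0$. If $g(s)\ne0$, the definition of $L_x$ forces $s\in T_x$ and $g(s^\frown i)\ne0$ for some $i$. Repeating this, we extend $s$ to some $y\in\omega^\omega$ with $y|n\in T_x$ for all $n\ge|s|$. By (1), $y=w(x)$. So $g$ vanishes off the initial segments of $w(x)$. For $n\ge1$, the equation $(L_xg)(w(x)|n)=0$ now reads
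$$g\big(w(x)|n\big)=g\big(w(x)|(n+1)\big).$$
Thus $g\in Re_x$, which proves (iii). ∎

### Step 3. The closed set

Take $k$ from Lemma 1, and then $L_x$ and $e_x$ from Lemma 2. The space $2^\omega\times R^S$ is a countable product of countable discrete spaces, so there is a continuous injection $\iota\colon2^\omega\times R^S\to2^\omega$. Put $Y=2^\omega\times G$ and define the continuous map
$$\pi\colon Y\to2^\omega,\qquad\pi(x,g)=\iota(x,L_xg).$$
By (iii), the nonempty fibres of $\pi$ are exactly the sets
$$\{x\}\times(g+Re_x).\tag{2}$$
By (ii), evaluation at $\langle k(x)\rangle$ is a continuous bijection from $g+Re_x$ onto the discrete space $R$. So each set (2) is discrete and has exactly $m$ points.

Next we fill in the empty fibres. The set $\pi(Y)$ is Borel by (F4). By (F3) there are a closed set $C\subseteq\omega^\omega$ and a continuous bijection $f\colon C\to2^\omega\setminus\pi(Y)$. Let $Z$ be the topological disjoint union of $Y$ and $R\times C$, and extend $\pi$ continuously to $Z$ by $\pi(r,z)=f(z)$. The fibres (2) are unchanged, and every other fibre is now a copy of $R$.

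By (F5) we may regard $Z$ as a closed subset of $\omega^\omega$. Then
$$F=\{(\pi(y),y):y\in Z\}$$
is closed in $2^\omega\times\omega^\omega$, and $F_u=\pi^{-1}(u)$ for all $u$. This proves (a).

To prove (b), suppose $F$ is covered by $\boldsymbol\Sigma^0_\alpha$ sets $B_n$. The sets
$$A_n=\{y\in Y:(\pi(y),y)\in B_n\}$$
cover $Y$. They are $\boldsymbol\Sigma^0_\alpha$, being continuous preimages of the $B_n$. By Lemma 1 there are $x$, $n$ and a $k(x)$-cylinder $V$ in which $(A_n)_x$ is comeager.

By (ii), translation by $re_x$ is a homeomorphism of $V$ onto itself for every $r\in R$. So each of the countably many sets
$$\{g\in V:g+re_x\in(A_n)_x\},\qquad r\in R,$$
is comeager in $V$. Choose $g$ in their intersection. Then $A_n$ contains the whole fibre $\{x\}\times(g+Re_x)$. In other words, $F_u\subseteq(B_n)_u$ for $u=\pi(x,g)$.

This proves (b), and with it Theorems A and B. ∎

**Remark.** The two corollaries of these theorems in [HZ] follow just as they do there. Identify $\omega^\omega$ with $2^\omega\setminus Q$, where $Q$ is countable and dense.

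For $m=2$, the closure $K$ of $F$ in $2^\omega\times2^\omega$ is compact and has countable sections, since $K_u\subseteq F_u\cup Q$. By (b), it is not a countable union of $\boldsymbol\Sigma^0_\alpha$ sets whose sections have at most one point.

For $m=\omega$, the set $F$ is $G_\delta$ in $2^\omega\times2^\omega$ and has countable discrete sections. By (b), it is not a countable union of $\boldsymbol\Sigma^0_\alpha$ sets whose sections are closed in $2^\omega$.

## 4. Proof of (c)

Step 3 works for any function $k$ with the property in Lemma 1. To obtain (c), we choose $k$ more economically. We use the standard uniform version of the Baire property, and include its proof.

**Lemma 3.** *Let $1\le\beta<\omega_1$ and let $D\subseteq2^\omega\times G$ be $\boldsymbol\Sigma^0_\beta$. There are $\boldsymbol\Sigma^0_\beta$ sets $P_i\subseteq2^\omega$ and cylinders $V_i$, $i\in\omega$, such that for every $x$ the section $D_x$ differs from $\bigcup\{V_i:x\in P_i\}$ by a meager set.*

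*Proof.* We use induction on $\beta$. If $\beta=1$, write $D$ as a countable union of open rectangles $P_i\times V_i$.

Let $\beta>1$. The conclusion is preserved under countable unions, so we may assume that the complement of $D$ is $\boldsymbol\Sigma^0_\gamma$ for some $1\le\gamma<\beta$. Let $(P'_i,V'_i)$ be the pairs given by the induction hypothesis for this complement, and put $O_x=\bigcup\{V'_i:x\in P'_i\}$.

The boundary of the open set $O_x$ is nowhere dense. So $D_x$ differs by a meager set from the union of the cylinders disjoint from $O_x$. A cylinder $V$ is disjoint from $O_x$ exactly when $x$ belongs to
$$P_V=2^\omega\setminus\bigcup\{P'_i:V'_i\cap V\neq\emptyset\}.$$
This set is $\boldsymbol\Pi^0_\gamma$, hence $\boldsymbol\Sigma^0_\beta$. The pairs $(P_V,V)$ are as required. ∎

Apply Lemma 3, with $\beta=\alpha$, to each set $D_n$ from the proof of Lemma 1. List all the resulting pairs in a single sequence $(P_i,V_i)_{i\in\omega}$, where $V_i$ is a $j_i$-cylinder. Then:

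- if $x\in P_i$, some $(D_n)_x$ is comeager in $V_i$;
- if the sets $(D_n)_x$ cover $G$, one of them is nonmeager, so $x$ belongs to some $P_i$.

Redefine $k$ by setting $k(x)=j_i$ for the least $i$ with $x\in P_i$, and $k(x)=0$ if there is no such $i$. By the two observations, $k$ has the property in Lemma 1, with the same choice of $x$ as before. Each set $k^{-1}(j)$ is a countable union of differences of $\boldsymbol\Sigma^0_\alpha$ sets, so it is $\boldsymbol\Sigma^0_{\alpha+1}$.

Carry out Step 3 with this $k$. For $r\in R$ put
$$Z_r=\{(x,g)\in Y:g(\langle k(x)\rangle)=r\}\ \cup\ (\{r\}\times C).$$
The first part of this union equals $\bigcup_j k^{-1}(j)\times\{g:g(\langle j\rangle)=r\}$, so $Z_r$ is $\boldsymbol\Sigma^0_{\alpha+1}$ in $Z$. The sets $Z_r$ form a countable partition of $Z$, so they are $\boldsymbol\Delta^0_{\alpha+1}$ in $Z$. By (ii) and (2), each $Z_r$ meets each fibre of $\pi$ in exactly one point.

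Therefore the $m$ sets $F\cap(2^\omega\times Z_r)$ partition $F$ into graphs of functions $2^\omega\to\omega^\omega$. They are $\boldsymbol\Delta^0_{\alpha+1}$ in $2^\omega\times\omega^\omega$, because $F$ and $Z$ are closed and $\alpha+1\ge2$. This proves (c). ∎
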